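\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\ma}{\mathfrak{a}}
\newcommand{\mc}{\mathfrak{c}}
\newcommand{\mg}{\mathfrak{g}}
\newcommand{\mh}{\mathfrak{h}}
\newcommand{\mk}{\mathfrak{k}}
\newcommand{\ml}{\mathfrak{l}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\mn}{\mathfrak{n}}
\renewcommand{\mp}{\mathfrak{p}}
\newcommand{\mq}{\mathfrak{q}}
\newcommand{\ms}{\mathfrak{s}}
\newcommand{\mt}{\mathfrak{t}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\syp}{\mathfrak{sp}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\bs}{\backslash}
\newcommand{\R}{\mathbb{R}}
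\newcommand{\C}{\mathbb{C}}

\begin{document}

\title[Symmetry and rank obstructions]{Symmetry and rank obstructions to positive curvature on homogeneous bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H\subset G$ be compact Lie groups, $h$ a left-invariant metric on $G$, and $F$ a compact Riemannian $H$-manifold. Tapp proved that a positively curved quotient $H\bs((G,h)\times F)$ admits a positively curved homogeneous metric when $\dim(H)<\dim(G)$. We prove, with no dimension hypothesis, that positive curvature survives when $h$ is replaced by a small bi-invariant metric. When $H$ is transitive on $F$, we also allow non-product invariant metrics on $G\times F$ and obtain Tapp's conclusion, with two possible exceptions for $H=G$. One ingredient is a rank obstruction for arbitrary free isometric quotients. It removes the torus-invariance hypothesis from Eschenburg's rank theorem for positively curved biquotients.
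\end{abstract}

\maketitle

\section{Introduction}\label{intro}
Geroch showed in~\cite{Geroch} that if a left-invariant metric $h$ on a compact Lie group $G$ induces positive curvature on a coset space $H\bs G$, then so does a bi-invariant metric. In~\cite{Tapp}, Tapp considered the larger family $M=H\bs((G,h)\times F)$, where $H$ acts isometrically on a compact Riemannian manifold $F$ and diagonally on the product. This family contains many examples with quasi-positive or almost-positive curvature~\cite{Wilking},\cite{QT}. He proved that if $M$ is positively curved and $\dim(H)<\dim(G)$, then $M$ admits a positively curved homogeneous metric. His argument shows that $M\to H\bs G$ is a fat bundle, and then applies B\'erard Bergery's classification~\cite{BB}.

Throughout, $G$ and $M$ are connected, $\dim(M)\geq 2$, subgroups are closed, and $h_0$ is any bi-invariant metric on $G$. Our main result drops the dimension hypothesis and says which symmetric metric is positively curved:

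\begin{theorem}\label{T:main}
If $H\bs((G,h)\times F)$ has positive sectional curvature for some left-invariant metric $h$, then $H\bs((G,\epsilon h_0)\times F)$ has positive sectional curvature for all sufficiently small $\epsilon>0$. The latter metric is $G$-invariant. It is homogeneous if $\dim(H)<\dim(G)$ or if $H$ acts transitively on $F$.
\end{theorem}

The proof uses no classification, and gives a necessary and sufficient condition for positive curvature to occur in the family. In the case $H=G$, which is excluded in~\cite{Tapp}, the theorem concerns Cheeger's method~\cite{Cheeger} on an arbitrary compact $G$-manifold. It says that a left-invariant metric on $G$ yields positive curvature only when the classical bi-invariant deformation does.

The quotient $M=H\bs(G\times F)$ also inherits a metric from every $(G\times H)$-invariant metric on $G\times F$, where $G$ acts on itself by left translation. Such a metric need not be a product.

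\begin{theorem}\label{T:nonproduct}
Suppose that $H$ acts transitively on $F$, and that some $(G\times H)$-invariant metric on $G\times F$ induces positive sectional curvature on $M=H\bs(G\times F)$. Then $M$ admits a homogeneous metric with positive sectional curvature, except possibly when $H=G$ and $M$ is covered by one of
\begin{equation}\label{exceptions}
Sp(2)/\{\diag(z,z)\},\qquad Sp(3)/\{\diag(z,z,q)\}\qquad (z\in U(1),\ q\in Sp(1)).
\end{equation}
\end{theorem}

Transitivity cannot be dropped, even for trivial $H$. Jiang~\cite{Jiang} constructed a positively curved $Sp(1)$-invariant metric on $Sp(1)\times S^2$, and this manifold has no positively curved homogeneous metric. We have not been able to decide whether the spaces~\eqref{exceptions}, of dimensions $9$ and $17$, are true exceptions. By Theorem~\ref{T:main}, only non-product metrics are in question. The first space is the one for which the original classification of positively curved homogeneous spaces had a gap (see~\cite{WZ}), and both were left open in the Finsler classification of~\cite{XZ}.

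The proof of Theorem~\ref{T:nonproduct} uses an obstruction which requires neither a product structure nor transitivity:

\begin{theorem}\label{T:rank}
Let a compact Lie group $L$ act isometrically on a compact Riemannian manifold $N$, and let $r$ be the largest rank of an isotropy group. Suppose that $H\subset L$ acts freely and that $H\bs N$ has positive sectional curvature. Then every abelian subalgebra of $\ml$ which is orthogonal to $\mh$, with respect to a bi-invariant metric, has dimension at most $r+1$. In particular, $\rk(L)-\rk(H)\leq r+1$.
\end{theorem}

The case $N=L$ is Geroch's theorem. The case of trivial $H$ is a well-known consequence of Berger's theorem on Killing fields~\cite{Berger}. For two-sided actions we obtain:

\begin{cor}\label{C:biq}
Let $U\subset G\times G$ act freely and isometrically on $(G,h)$, where $h$ is left-invariant. If $G/\!/U$ has positive sectional curvature, then $\rk(G)-\rk(U)$ equals $0$ when $G/\!/U$ is even-dimensional and $1$ when it is odd-dimensional.
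\end{cor}

Eschenburg proved this for metrics $h$ which are right-invariant under a maximal torus~\cite{Esch},\cite{Ziller}. That hypothesis excludes, for example, Ouyang's positively curved biquotient metric on the Gromoll--Meyer sphere~\cite{Ouyang}. Biquotients with $\rk(G)=\rk(U)$ have positive Euler characteristic~\cite{Singhof}, so the corollary proves Hopf's sign conjecture for all positively curved biquotient metrics. By contrast, a positively curved metric on $S^3\times S^3$ is constructed in~\cite{GFL}.

\section{Curvature formulas}
In this section, we bound the curvature of a quotient by an algebraic expression. Lie algebras are denoted by the corresponding Gothic letters, and $k$ denotes unnormalized sectional curvature.

Let $H$ act isometrically on $(N,g_N)$. For $A\in\mh$, let $A^*$ be the action field, so that $[A^*,B^*]=-[A,B]^*$. Let
$$\omega_A(v,w)=2g_N(\nabla_vA^*,w)$$
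be the exterior derivative of the $1$-form dual to $A^*$. Suppose the action is free, with quotient $M$. For horizontal fields $v,w$ we have $g_N([v,w],A^*)=-\omega_A(v,w)$. O'Neill's formula can therefore be written as
\begin{equation}\label{oneill}
k_M(v,w)=k_N(v,w)+3\max_{A\in\mh}\big(\omega_A(v,w)-|A^*|^2\big),
\end{equation}
where horizontal vectors are identified with their projections.

Next let $L$ be a compact Lie group with a bi-invariant metric $\lb\cdot,\cdot\rb$. In $\ml$, the symbols $\perp$, $\ominus$ and $|\cdot|$ refer to this metric, and superscripts denote orthogonal projections. We identify the tangent spaces of $L$ with $\ml$ by left translation. Write a left-invariant metric as $h(A,B)=\lb P^{-1}A,B\rb$. For $X,Y\in\ml$, put
$$a=[PX,Y],\qquad b=[X,PY],\qquad D=P(a+b)-[PX,PY],$$
and define
\begin{equation}\label{kappadef}
\kappa(X,Y)=k_h(PX,PY)+\tfrac34|D|_h^2.
\end{equation}
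Since $D$ is bilinear and skew, $\kappa$ is a quadratic form in $X\wedge Y$. P\"uttmann's formula~\cite{put} reads
\begin{align*}
k_h(PX,PY)={}&\tfrac12\lb a+b,[PX,PY]\rb-\tfrac34|[PX,PY]|_h^2\\
&+\tfrac14\lb P(a-b),a-b\rb-\lb P[PX,X],[PY,Y]\rb,
\end{align*}
and hence
\begin{equation}\label{kappa}
\begin{split}
\kappa(X,Y)={}&\lb Pa,a\rb+\lb Pa,b\rb+\lb Pb,b\rb\\
&-\lb a+b,[PX,PY]\rb-\lb P[PX,X],[PY,Y]\rb.
\end{split}
\end{equation}
Expressions of the form $\kappa$ and $D$ also occur in the variation formulas of Huizenga and Tapp~\cite{HT}.

For $Y\in\ml$, define $\varphi_Y:L\to\R$ by $\varphi_Y(g)=\lb P\Ad_gY,\Ad_gY\rb$. Let $\partial_Z$ and $\partial_Z^2$ denote the first and second derivatives at $s=0$ along $\exp(sZ)$. Then
\begin{align*}
\tfrac12\partial_Z\varphi_Y&=-\lb Z,[PY,Y]\rb,\\
\tfrac12\partial_Z^2\varphi_Y&=\lb P[Z,Y],[Z,Y]\rb-\lb[Z,PY],[Z,Y]\rb.
\end{align*}
Put $\D_X=\frac12(\partial_{PX}^2+\partial_{P[PX,X]})$. Comparison with Equation~\ref{kappa} shows that
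\begin{equation}\label{diffusion}
\kappa(X,Y)=\D_X\varphi_Y\qquad\text{whenever }[X,PY]=0.
\end{equation}
The following is Geroch's maximum argument~\cite{Geroch}, which is also the key step in~\cite{Tapp}.

\begin{lem}\label{L:geroch}
Every commuting pair in $\ml$ is conjugate to a pair $X,Y$ for which $[PX,X]=[PX,Y]=0$ and $\kappa(X,Y)\leq0$.
\end{lem}
\begin{proof}
The pair lies in a maximal abelian subalgebra, in which the regular elements are dense. Since $L$ is compact, we may assume that the first vector is regular. Choose a conjugate pair $X,Y$ such that $\varphi_X$ is maximal at $e$. The first derivative gives $[PX,X]=0$. By regularity, $[PX,Y]=0$. Equation~\ref{diffusion} now gives $\kappa(X,Y)=\kappa(Y,X)=\D_Y\varphi_X\leq0$.
\end{proof}

To apply Equation~\ref{oneill} on $L$, we compute the forms $\omega$; compare Eschenburg's formula in~\cite{Ziller}. The right-invariant field generated by $A$ has the value $V=\Ad_{g^{-1}}A$ at $g$, and the derivative of $V$ along a left-invariant field $Z$ is $-[Z,V]$. The exterior derivative of its dual form is therefore given by
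\begin{equation}\label{right}
\omega_A(PX,PY)=\lb V,a+b\rb-h(V,[PX,PY])=h(V,D).
\end{equation}
For a left-invariant field $W$, the corresponding value is
\begin{equation}\label{left}
-h(W,[PX,PY])=h(W,D)-\lb W,a+b\rb.
\end{equation}

\begin{lem}\label{L:bound}
Let $H,K\subset L$, and let $h$ be right-$K$-invariant. Suppose that $H\times K$ acts freely on $L$ and that $M=H\bs(L,h)/K$ has positive curvature. Let $X,Y\in\mk^\perp$ be a linearly independent pair which is conjugate to a pair in $\mh^\perp$. If $[PX,Y]\perp\mk$, then $\kappa(X,Y)>0$.
\end{lem}
\begin{proof}
If $\Ad_gX,\Ad_gY\in\mh^\perp$, then $PX$ and $PY$ are horizontal at $g$. For $W\in\mk$, the invariance of $P$ gives
\begin{equation}\label{ab}
\lb a,W\rb=\lb PX,[Y,W]\rb=\lb X,[PY,W]\rb=\lb b,W\rb.
\end{equation}
Thus $a+b\perp\mk$. By Equations~\ref{right} and~\ref{left}, every action field $A^*$ of $H\times K$ satisfies $\omega_A(PX,PY)=h(A^*,D)$ at $g$. Equation~\ref{oneill} gives $0<k_M\leq k_h+\frac34|D|_h^2=\kappa(X,Y)$.
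\end{proof}

\section{Proof of main theorem}
In this section, we prove Theorem~\ref{T:main}. We take $L=G$ and $\lb\cdot,\cdot\rb=h_0$, and write $\mp=\mg\ominus\mh$. Define $\mu:TF\to\mh$ by $\lb\mu(\xi),A\rb=g_F(\xi,A^*)$. The spaces
$$E_p=\{(X,\xi)\in\mg\oplus T_pF\mid X^\mh+\mu(\xi)=0\}$$
form a vector bundle $E$ over $F$ which does not depend on $h$. The horizontal space of $(G,h)\times F\to M$ at $(g,p)$ is
$$\{(P\Ad_{g^{-1}}X,\xi)\mid(X,\xi)\in E_p\}.$$
For $\xi,\eta\in T_pF$ and $A\in\mh$, define
$$q_A(\xi,\eta)=k_F(\xi,\eta)+3\big(\omega_A(\xi,\eta)-|A^*(p)|^2\big),$$
with all terms computed on $F$. Consider the horizontal vectors at $(g,p)$ which correspond to $(X,\xi),(Y,\eta)\in E_p$. By Equations~\ref{oneill}, \ref{kappadef} and~\ref{right}, their curvature in $M$ is
\begin{equation}\label{curv}
k_M=\kappa(X',Y')+\max_{A\in\mh}\Big(q_A(\xi,\eta)-3\big|\Ad_{g^{-1}}A-\tfrac12D\big|_h^2\Big),
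\end{equation}
where $X'=\Ad_{g^{-1}}X$, $Y'=\Ad_{g^{-1}}Y$, and $D$ is formed from $X',Y'$.

\begin{theorem}\label{T:criterion}
The following are equivalent:
\begin{enumerate}
\item $H\bs((G,h)\times F)$ has positive curvature for some left-invariant $h$.
\item For all $p\in F$ and all linearly independent $(X,\xi),(Y,\eta)\in E_p$ with $[X,Y]=0$, there exists $A\in\mh$ with $q_A(\xi,\eta)>0$.
\item $H\bs((G,\epsilon h_0)\times F)$ has positive curvature for all small $\epsilon>0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (1), and take a pair as in (2). By Lemma~\ref{L:geroch}, we can choose $g$ so that $\kappa(X',Y')\leq0$. Since $k_M>0$, Equation~\ref{curv} shows that $q_A(\xi,\eta)>0$ for some $A$.

Assume (2), and let $h=\epsilon h_0$. For any pair in $E_p$, put $Z=[X,Y]$. Since $P=\epsilon^{-1}I$, we have $\kappa(X',Y')=\epsilon^{-3}|Z|^2$ and $D=\epsilon^{-2}\Ad_{g^{-1}}Z$. For every $A\in\mh$, Equation~\ref{curv} gives
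\begin{equation}\label{lower}
\begin{split}
k_M&\geq q_A(\xi,\eta)+\frac{|Z|^2}{4\epsilon^3}+\frac3\epsilon\lb A,Z\rb-3\epsilon|A|^2\\
&\geq q_A(\xi,\eta)+\frac{|Z|^2}{8\epsilon^3}-21\epsilon|A|^2.
\end{split}
\end{equation}
If (3) fails, there are $\epsilon_i\to0$ and pairs in $E$, orthonormal for a fixed bundle metric, with $k_M\leq0$. We may assume that these pairs converge. Taking $A=0$ in~\eqref{lower} shows that the limit pair has $Z=0$. Choose $A$ for the limit pair as in (2). With this fixed $A$, the right side of~\eqref{lower} is positive for large $i$, a contradiction.

Clearly (3) implies (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
The first assertion is contained in Theorem~\ref{T:criterion}. Right translations of $(G,\epsilon h_0)$ descend to an isometric $G$-action on $M$, which is transitive if $H$ is transitive on $F$. Suppose that $\dim(H)<\dim(G)$, and choose a non-zero $X\in\mp$. If a non-zero $\eta\in T_pF$ were orthogonal to the $H$-orbit, then $(X,0),(0,\eta)\in E_p$ would violate (2), because $q_A(0,\eta)=-3|A^*(p)|^2$. So the $H$-orbits are open in $F$. The $G$-orbits are then open in the connected manifold $M$, and $G$ is transitive.
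\end{proof}

\section{The rank obstruction}
In this section, we prove Theorem~\ref{T:rank}. Berger's argument~\cite{Berger} minimizes the length of one Killing field. We minimize over an affine family of Killing fields, and the additional freedom accounts exactly for the O'Neill term.

\begin{proof}[Proof of Theorem~\ref{T:rank}]
Let $M=H\bs N$. Define $\mu:TN\to\ml$ by $\lb\mu(w),A\rb=g_N(w,A^*)$, so that $w$ is horizontal if and only if $\mu(w)\perp\mh$. Suppose that $\ma\subset\mh^\perp$ is abelian and $\dim(\ma)\geq r+2$. Choose a maximal torus $T\subset L$ with $\ma\subset\mt$. By the conjugacy of maximal tori, some $r$-dimensional subtorus $T'\subset T$ has a fixed point in $N$. Let $N'$ be a component of its fixed point set, which is compact and totally geodesic. Define
$$\ml'=\{A\in\ml\mid[A,\mt']=0,\ A\perp\mt'\},\qquad \ma'=\ma\cap\ml'.$$
Then $\ml'$ is a subalgebra, $\mt\ominus\mt'$ is maximal abelian in it, and $\dim(\ma')\geq2$. For non-zero $A\in\ml'$, the field $A^*$ is tangent to $N'$, and it has no zero on $N'$ because $r$ is maximal. Also $\mu(TN')\subset\ml'$, since $\mu$ is equivariant and the fields of $\mt'$ vanish on $N'$.

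For a non-zero $X\in\mt\ominus\mt'$, minimize $|A^*(y)|^2$ over all $y\in N'$ and all $A\in\ml'$ with $\lb A,X\rb=1$. The minimum is attained, since $|A^*(y)|\geq c|A|$ for some $c>0$. Let $(x,Z)$ be a minimizer, and put $v=Z^*(x)\neq0$. Varying $A$ and $y$ gives
\begin{equation}\label{first}
\mu(v)=|v|^2X,\qquad\nabla_vZ^*=0.
\end{equation}
Moreover, for $A\in\ml'$ we have at $x$
$$0=A^*|Z^*|^2=2g_N([A^*,Z^*],v)=-2|v|^2\lb[A,Z],X\rb.$$
Thus $[Z,X]=0$. If $X$ is regular in $\ml'$, it follows that $Z\in\mt$. In general, choose regular $X_i\to X$ in $\mt\ominus\mt'$, with minimizers $(x_i,Z_i)$. For any competitor $(y,A)$ in the problem for $X$, we have $|Z_i^*(x_i)|\leq|A^*(y)|/|\lb A,X_i\rb|$. So a subsequence converges to a minimizer for $X$, and again $Z\in\mt$.

Now fix a non-zero $X\in\ma'$ and a minimizer with $Z\in\mt$. Consider the vectors $w\in T_xN'$ such that
$$\mu(w)\in\ma'\quad\text{and}\quad\nabla_wZ^*=B^*(x)\text{ for some }B\in\ml'.$$
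Since $\mu(w)\in\ml'$ and $\nabla_wZ^*\in T_xN'$, these conditions amount to $\dim(\ml')-\dim(\ma')$ and $\dim(N')-\dim(\ml')$ linear equations respectively. The solution space has dimension at least $\dim(\ma')\geq2$, so it contains a vector $w$ independent of $v$. Both $v$ and $w$ are horizontal, because $\ma\perp\mh$.

Since $[Z,\mu(w)]=0$, we have $g_N([Z^*,A^*],w)=0$ for every $A\in\ml$. Hence
\begin{equation}\label{swap}
g_N(\nabla_vA^*,w)=g_N(\nabla_{A^*}Z^*,w)=-g_N(B^*,A^*)\qquad\text{at }x.
\end{equation}
Equation~\ref{oneill} now gives
\begin{equation}\label{upper}
k_M(v,w)\leq k_N(v,w)+3|B^*(x)|^2.
\end{equation}

By~\eqref{first}, $|v|^2\lb B,X\rb=g_N(\nabla_wZ^*,v)=-g_N(\nabla_vZ^*,w)=0$. So $Z-2sB$ is a competitor for every $s$, and the field $J(s)=(Z-2sB)^*$ along the geodesic $\exp_x(sw)$ is shortest at $s=0$. Killing fields restrict to Jacobi fields, so
$$J(0)=v,\qquad J'(0)=-B^*(x),\qquad J''(0)=-R(v,w)w-4\nabla_wB^*.$$
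Equation~\ref{swap} with $A=B$ gives $g_N(\nabla_wB^*,v)=|B^*(x)|^2$. Therefore
$$0\leq\tfrac12(|J|^2)''(0)=-k_N(v,w)-3|B^*(x)|^2.$$
With~\eqref{upper}, this gives $k_M(v,w)\leq0$, a contradiction.

For the last assertion, extend a maximal abelian subalgebra $\mt_H$ of $\mh$ to a maximal abelian subalgebra $\mt$ of $\ml$. The projection of $\mt$ to $\mh$ commutes with $\mt_H$, and so lies in $\mt_H$. Thus $\mt\ominus\mt_H$ is orthogonal to $\mh$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:biq}]
Let $U_R$ be the projection of $U$ to the second factor. The group $L=G\times U_R$ contains $U$ and acts isometrically on $(G,h)$, with isotropy groups isomorphic to $U_R$. Theorem~\ref{T:rank} gives $\rk(G)-\rk(U)\leq1$. This difference is nonnegative, since otherwise a maximal torus of $U$ would meet some isotropy group nontrivially. It has the same parity as $\dim(G)-\dim(U)$.
\end{proof}

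\section{Non-product metrics}
In this section, we prove Theorem~\ref{T:nonproduct}, whose hypotheses we assume throughout. Write $F=H/K$, so that $M$ is diffeomorphic to $G/K$. Define
$$\mp=\mg\ominus\mh,\quad\mm=\mh\ominus\mk,\quad\mn=\{Z\in\mm\mid[Z,\mk]=0\},\quad\mq=\mm\ominus\mn.$$
Let $L=G\times H$, with $K$ embedded in the second factor. We write $\mg_1$ for the first summand of $\ml$, and regard $\mk,\mm,\mn,\mq$ as lying in the second. Then $M=\Delta H\bs(L,h)/K$ for a left-invariant metric $h$ whose operator $P$ commutes with $\Ad_K$ and is the identity on $\mk$.

Let $C$ be the identity component of the centralizer of $\mk$ in $L$. Its Lie algebra $\mc$ is the direct sum of the ideals $\mg_1$, $\mn$ and the center of $\mk$. Both $P$ and $\Ad_C$ preserve $\mc$ and $\mq$. For $X\in\mg\ominus\mk$, the vector $\hat X=(-X,X^\mm)\in\ml$ is orthogonal to $\mk$ and to $\Delta\mh$. So Lemma~\ref{L:bound} applies to every $C$-conjugate of an independent pair $\hat X,\hat Y$.

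\begin{lem}\label{L:fixed}
There are no linearly independent commuting $X,Y\in\mg\ominus\mk$ such that either
\begin{enumerate}
\item $X\in\mp$, or
\item $X\in\mn$ and $Y\in V$, where $V\subset\mq$ is a subspace invariant under $P$ and $\Ad_C$ with $[X,V]=0$.
\end{enumerate}
\end{lem}
\begin{proof}
In case (1), put $V=\mq$. In both cases $X_0=\hat X$ lies in $\mc$, and $\hat Y=Y_0+Y_1$ with
$$Y_0\in\mc,\qquad Y_1\in V,\qquad[X_0,Y_0]=0,\qquad[X_0,V]=0.$$
These properties persist under conjugation by $C$. By Lemma~\ref{L:geroch}, applied to $C$, we may conjugate so that $PX_0$ commutes with $X_0$ and $Y_0$, and $\kappa(X_0,Y_0)\leq0$. The closure of $\{\exp(sPX_0)\}$ is a torus in $C$ which fixes $X_0$ and $Y_0$. After conjugating by an element of this torus, the restriction of $\varphi_{Y_1}$ to it is maximal at $e$. Equation~\ref{diffusion} gives
$$\kappa(X_0,Y_1)=\tfrac12\partial_{PX_0}^2\varphi_{Y_1}\leq0.$$
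The quadratic form $\kappa(X_0,\cdot)$ is $\mk$-invariant. Since $\mk$ acts trivially on $\mc$ and has no fixed vector in $\mq$, the form has no cross term between these spaces. Thus $\kappa(X_0,Y_0+Y_1)\leq0$. Finally, $[PX_0,Y_0+Y_1]\perp\mk$, because $PX_0$ commutes with $\mk$. This contradicts Lemma~\ref{L:bound}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:nonproduct} when $H\neq G$]
Here $\mp\neq0$. Suppose that $\mm$ contains a $2$-dimensional abelian subalgebra. It acts on $\mp$ by commuting skew maps, so one of its non-zero elements annihilates a non-zero vector of $\mp$. This contradicts Lemma~\ref{L:fixed}. Hence the normal homogeneous metric on $F$ satisfies $k_F(\xi,\eta)>0$ for all independent $\xi,\eta$.

Give $F$ this metric. At $p=eK$ we have $E_p=\{(X,-X^\mm)\mid X\in\mg\ominus\mk\}$. If $X,Y\in\mg\ominus\mk$ are independent and commute, then their span meets $\mp$ trivially by Lemma~\ref{L:fixed}, so $X^\mm$ and $Y^\mm$ are independent. Condition (2) of Theorem~\ref{T:criterion} thus holds with $A=0$ at $p$, and by homogeneity at all points. That theorem provides a positively curved homogeneous metric on $M$.
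\end{proof}

From now on, $H=G$. Call a $2$-dimensional abelian subalgebra $\sigma\subset\mq$ \emph{degenerate} if $[PX,Y]\perp\mk$ and $\kappa(X,Y)\leq0$ for a basis $X,Y$. By Equation~\ref{ab}, $\lb[PX,Y],W\rb$ is skew in $X,Y$ for $W\in\mk$, so the choice of basis is irrelevant. By Equation~\ref{kappa}, $\sigma$ is degenerate if it is $P$-invariant.

\begin{lem}\label{L:average}
There is no degenerate $\sigma$, with orthonormal basis $X,Y$, such that either
\begin{enumerate}
\item the four pairs $\pm X,\pm Y$ are conjugate in $G$, and $\varphi_X$ and $\varphi_Y$ are constant on $\exp(\mn)$, or
\item the normalizer of $\sigma$ in $G$ induces on $\sigma$ a group containing a dihedral group of order $8$ or $12$, and the restriction of $\varphi_X+\varphi_Y$ to $\exp(\mn)$ is maximal at $e$.
\end{enumerate}
\end{lem}
\begin{proof}
In case (2), $\varphi_X+\varphi_Y$ does not depend on the orthonormal basis. We choose $X,Y$ on perpendicular mirrors of the dihedral group, so that the four pairs are conjugate in this case also.

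By Lemma~\ref{L:geroch}, the pair $(-X,0),(-Y,0)$ has a conjugate $X_1,Y_1\in\mg_1$ with $\kappa(X_1,Y_1)\leq0$. Each of the four pairs $X\pm X_1$, $Y\pm Y_1$ is $C$-conjugate to $\hat X,\hat Y$. Each satisfies the bracket hypothesis of Lemma~\ref{L:bound}, because $PX_1$ and $Y_1$ commute with $\mk$ and $\sigma$ is degenerate. So $\kappa$ is positive on all four. Averaging over the signs and using Equation~\ref{diffusion} gives
\begin{equation}\label{average}
\begin{split}
0&<\kappa(X,Y)+\kappa(X_1,Y_1)+\kappa(X_1,Y)+\kappa(Y_1,X)\\
&\leq\D_{X_1}\varphi_Y+\D_{Y_1}\varphi_X.
\end{split}
\end{equation}
These derivatives are taken in directions $Z\in\mc$, and for such $Z$ we have $\varphi_Y(\exp Z)=\varphi_Y(\exp Z^\mn)$, and likewise for $X$. In case (1), the right side of~\eqref{average} therefore vanishes, a contradiction.

In case (2), inequality~\eqref{average} remains valid when $X_1,Y_1$ are rotated in their plane by any multiple of $\pi/2$, respectively $\pi/3$. Since $\D_Z$ is quadratic in $Z$, averaging over these rotations gives
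$$0<\tfrac12(\D_{X_1}+\D_{Y_1})(\varphi_X+\varphi_Y).$$
This is impossible at a maximum.
\end{proof}

The remaining argument follows the pattern of the classification of positively curved homogeneous spaces~\cite{Wallach},\cite{WZ}, with Lemmas~\ref{L:fixed} and~\ref{L:average} as the obstructions. We call $M$ \emph{standard} if it is a homogeneous space $S/K'$ which is equivariantly covered by $SU(n)/SU(n-1)$, by $Sp(n)/Sp(n-1)$, or by an Aloff--Wallach space $SU(3)/S^1_{p,q}$ with $pq(p+q)\neq0$. Each of these covers has a positively curved invariant metric which is also invariant under the normalizer of the isotropy group~\cite{AW},\cite{WZ}. So a standard $M$ admits a positively curved homogeneous metric.

\begin{proof}[Proof of Theorem~\ref{T:nonproduct} when $H=G$]
If $\mn=0$, then $P$ preserves $\mg_1$ and $\mm$. The metric on $G\times F$ is then a product, and Theorem~\ref{T:main} applies.

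Otherwise, choose a non-zero $z\in\mn$ and a maximal torus $T_K\subset K$. Theorem~\ref{T:rank} gives $\rk(G)\leq\rk(K)+1$. Thus $\mt=\mt_K\oplus\R z$ is maximal abelian in $\mg$, and it normalizes $\mk$. Regard the roots as vectors in $\mt$, with real root spaces $\mg_\alpha=\mg_{-\alpha}$. Each root space lies in $\mk$ or in $\mm$. Let $R$ be the set of roots with $\mg_\alpha\subset\mm$; it contains all roots not orthogonal to $z$. Recall that two independent roots are \emph{strongly orthogonal} if neither their sum nor their difference is a root. Their root spaces then commute.

For $\alpha\in R$ not parallel to $z$, let $V_\alpha$ be the sum of the $\mg_\beta$ with $\beta\in R\cap(\alpha+\R z)$. This is a non-zero weight space of $T_K$ in $\mm$. It therefore lies in $\mq$ and is invariant under $P$ and $\Ad_C$, and $P$ is Hermitian for the complex structure which $T_K$ defines on it.

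If $\alpha\in R$ is orthogonal to $z$, then $V_\alpha\neq\mg_\alpha$ by Lemma~\ref{L:fixed}(2). Any second root on the line $\alpha+\R z$ makes an acute angle with $\alpha$, and so differs from $\alpha$ by a root. Hence:
\begin{equation}\label{orth}
\begin{gathered}
\text{if $\alpha\in R$ and $\alpha\perp z$, then there is a root $\gamma$ parallel to $z$}\\
\text{which is not strongly orthogonal to $\alpha$.}
\end{gathered}
\end{equation}

\smallskip
\noindent\emph{Case 1: no root is parallel to $z$.}
Then $\mn=\R z$, and by~\eqref{orth}, $R$ consists exactly of the roots not orthogonal to $z$. For $X\in\mg_\alpha\subset\mq$, the function $\varphi_X$ is constant on $\exp(\mn)$, because $T_K$ acts transitively on the circles in $\mg_\alpha$. The torus $\exp(\mt)$ changes the signs of vectors in two different root spaces independently. So Lemma~\ref{L:average}(1) gives:
\begin{equation}\label{noplane}
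\begin{gathered}
\text{if $\alpha,\beta\in R$ are strongly orthogonal, then no $X\in\mg_\alpha$}\\
\text{and $Y\in\mg_\beta$ span a $P$-invariant plane.}
\end{gathered}
\end{equation}

Two roots $\alpha,\alpha'$ on a line parallel to $z$ make an angle of at least $\pi/2$, since $\alpha-\alpha'$ is not a root. Thus such a line contains at most two roots. Suppose that $V_\alpha=\mg_\alpha\oplus\mg_{\alpha'}$. If $\alpha\perp\alpha'$, then they are strongly orthogonal. Choosing root vectors in which the Hermitian matrix of $P$ is real contradicts~\eqref{noplane}. So the angle is obtuse.

If the lengths are equal, then $\alpha,\alpha'$ span a system of type $A_2$; type $G_2$ is excluded because $z$ is not parallel to a root. The root $\alpha+\alpha'$ is orthogonal to $z$, so its $\su(2)$ lies in $\mk$. This $\su(2)$ acts irreducibly on $V_\alpha$, so $P$ is scalar there. If the lengths are unequal, we call $V_\alpha$ \emph{mixed}.

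Suppose first that no weight space is mixed. Then $P$ is scalar on each root space, and by~\eqref{noplane}, $R$ contains no strongly orthogonal pair. So $R$ lies in a single simple ideal $\ms$. Let $z'\neq0$ be the component of $z$ in $\ms$. Then $\mg=\ms+\mk$, and $\ms\cap\mk$ is the orthogonal complement of $z'$ in its centralizer. If $\ms=\su(n)$, then either $n-1$ eigenvalues of $z'$ agree, or $n=3$ and $z'$ is regular. In both cases $M$ is standard.

For the other types, let $\theta\in R$ be any long root; one exists because the long roots span. The roots of $\ms$ orthogonal to $\theta$ are strongly orthogonal to it, so they are orthogonal to $z'$. They span a hyperplane, so $z'$ is parallel to $\theta$. Thus all long roots other than $\pm\theta$ lie outside $R$, and are orthogonal to $\theta$. This forces $(\ms,\ms\cap\mk)=(\syp(n),\syp(n-1))$, and $M$ is standard.

Suppose next that $V_\alpha$ is mixed, with $\alpha$ long, and scale so that $z=\alpha-\alpha'$. There is no other mixed weight space. Indeed, another would give $z=\beta-\beta'$ with $\beta$ long, so $\lb\beta,\alpha\rb-\lb\beta,\alpha'\rb=\frac32|\beta|^2$, which forces $\beta=\alpha$. By~\eqref{noplane}, $R\setminus\{\pm\alpha,\pm\alpha'\}$ contains no strongly orthogonal pair. Let $\ms$ be the simple ideal containing $z$. If $\ms=\mg_2$, then all its roots lie in $R$, and one of its three orthogonal pairs avoids $\alpha$ and $\alpha'$. If $\ms$ has rank at least $3$, then in a subsystem $B_3$ or $C_3$ we may write, respectively,
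$$(\alpha,\alpha')=(e_1+e_2,-e_1)\qquad\text{or}\qquad(\alpha,\alpha')=(2e_1,-e_1-e_2).$$
The pairs $\{e_1+e_3,e_1-e_3\}$ and $\{2e_2,e_1+e_3\}$ exclude these cases.

This leaves $\ms=\syp(2)$ and $z=3e_1+e_2$. Here $\mq=V_2\oplus V_4\oplus V_6$, with weight spaces
$$V_2=\mg_{2e_1}\oplus\mg_{e_1+e_2},\qquad V_4=\mg_{e_1-e_2},\qquad V_6=\mg_{2e_2}.$$
As in~\cite{WZ}, we use an extremal eigenvector. Let $\lambda$ be the largest eigenvalue of $P$ on $\mq$. We choose a $\lambda$-eigenvector $X$ and a vector $Y\in\mq$, orthonormal and commuting, as follows.

If $\lambda$ occurs on $V_6$, take $X\in V_6$ and $Y\in\mg_{2e_1}$. If it occurs on $V_4$, take for $X$ a real skew matrix and for $Y$ a multiple of $\diag(j,j)\in\mg_{2e_1}\oplus\mg_{2e_2}$. In both cases $PY\perp[z,X]$, and $\varphi_X,\varphi_Y$ are constant on $\exp(\mn)$.

Otherwise, take $X\in V_2$. Since $V_2\oplus V_6$ is the tangent space of the rank two symmetric space $Sp(2)/U(2)$, we can choose $Y=Y_2+Y_6\in V_2\oplus V_6$. Then $Y_2$ is orthogonal to $X$ and to $[\mt,X]$. In particular, $Y_2$ lies in the Hermitian complement of $X$ in $V_2\cong\C^2$, on which $P$ is a real scalar. So again $PY\perp[z,X]$. As $\exp(\mn)$ acts unitarily on $V_2$, the function $\varphi_Y+|Y_2|^2\varphi_X$ is constant on it. Since $|Y_2|\leq1$, the restriction of $\varphi_X+\varphi_Y$ is maximal at $e$.

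In all three cases $a=0$, so $b\perp\mk$ by Equation~\ref{ab}. Also $\lb b,z\rb=\lb PY,[z,X]\rb=0$. Thus $b\in\mq$, and Equation~\ref{kappa} gives $\kappa(X,Y)=\lb Pb,b\rb-\lambda|b|^2\leq0$. So $X,Y$ span a degenerate plane. It is maximal abelian in $\syp(2)$, whose Weyl group is dihedral of order $8$. This contradicts Lemma~\ref{L:average}(2).

\smallskip
\noindent\emph{Case 2: $z$ is parallel to a root $\gamma$.}
Let $\ms$ be the simple ideal containing $z$. By~\eqref{orth}, all roots strongly orthogonal to $\gamma$ are roots of $\mk$. In particular, $\mg\ominus\ms\subset\mk$. Also $\mn\subset\R z\oplus\mg_\gamma$.

We first exclude the following configuration. A subalgebra $\so(k+l)$ or $\su(k+l)$ of $\ms$, with $k,l\geq2$, has its off-diagonal block $V=\R^k\otimes\R^l$ or $\C^k\otimes\C^l$ contained in $\mq$; $P$ restricts to $P'\otimes I$ on $V$; and $\mn$ acts on the first factor. We need this only for $\so(5)$, $\so(7)$ and $\su(4)$. Let $u_1,u_2$ be orthonormal eigenvectors for the two largest eigenvalues of $P'$, and let $f_1,f_2$ be orthonormal. Then $X=u_1\otimes f_1$ and $Y=u_2\otimes f_2$ commute and span a $P$-invariant plane. All signed permutations of $X,Y$ are induced by conjugations, and $\varphi_X+\varphi_Y$ is maximal on $\exp(\mn)$ at $e$. This contradicts Lemma~\ref{L:average}(2).

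Suppose that some root $\gamma'$ of $\mk$ is not strongly orthogonal to $\gamma$. Then $\gamma,\gamma'$ are orthogonal short roots of a subalgebra $\so(5)$, in which $\mn=\R z=\so(2)$ and $\so(3)\subset\mk$. The block $\R^2\otimes\R^3$ is the $\so(3)$-module generated by $V_{\gamma+\gamma'}$, so it is $P$-invariant. By Schur's lemma, we have the excluded configuration.

Therefore the roots of $\mk$ are exactly those strongly orthogonal to $\gamma$, and $\mk$ is the centralizer of $\mn=\R z\oplus\mg_\gamma$. We go through the possibilities for $(\ms,\gamma)$.

(a) \emph{$\ms$ has type $A_n$ $(n\geq3)$, $D_n$ or $E_n$; or $\gamma$ is long in $B_n$ $(n\geq3)$ or $F_4$; or $\gamma$ is short in $C_n$ $(n\geq4)$.} Then $\gamma=e_1-e_2$ is a root of a subalgebra $\su(4)$ generated by root spaces. The block $\C^2\otimes\C^2$ equals $V_{e_1-e_3}\oplus V_{e_1-e_4}$, and $\mk\cap\su(4)\cong\mathfrak{u}(2)$ acts on the second factor. By Schur's lemma, this is the excluded configuration.

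(b) \emph{$\gamma$ is short in $B_n$ $(n\geq3)$ or $F_4$.} Then $\gamma=e_1$ is a root of a subalgebra $\so(7)$, with $\mn=\so(3)$ and $\so(4)\subset\mk$. The block $\R^3\otimes\R^4$ equals $V_{e_2}\oplus V_{e_3}$, and is excluded in the same way.

(c) \emph{$\ms=\mg_2$.} Then $\mq$ is the tangent space of the rank two symmetric space $G_2/SO(4)$. Choose a unit eigenvector $X\in\mq$ of $P$, and a unit vector $Y\in\mq$ orthogonal to $X$ and commuting with it. If $\gamma$ is long, then $\mk$ acts irreducibly on $\mq$, so $P$ is scalar there. If $\gamma$ is short, then $\mk$ acts on $\mq\cong\mathbb{H}^2$ by imaginary quaternionic scalars. Since commuting vectors satisfy $Y\perp[\mk,X]$, every orthonormal commuting pair in $\mq$ is then a quaternionic orthonormal basis. In either case, $Y$ is an eigenvector and $\varphi_X+\varphi_Y$ is constant on $\exp(\mn)$. The span of $X,Y$ is maximal abelian in $\mg_2$, whose Weyl group is dihedral of order $12$. This contradicts Lemma~\ref{L:average}(2).

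(d) \emph{$\ms$ has type $A_1$ or $A_2$, or $\gamma$ is long in $C_n$ $(n\geq2)$.} Then $M$ is covered by $SU(2)$, $SU(3)/S^1_{1,1}$ or $Sp(n)/Sp(n-1)$, and is standard.

(e) \emph{$\gamma$ is short in $C_2$ or $C_3$.} Then $M$ is covered by one of the spaces~\eqref{exceptions}.
\end{proof}

\bibliographystyle{amsplain}
\begin{thebibliography}{99}

\bibitem{AW} S. Aloff and N. Wallach, \emph{An infinite family of distinct 7-manifolds admitting positively curved Riemannian structures}, Bull. Amer. Math. Soc. \textbf{81} (1975), 93--97.

\bibitem{BB} L. B\'erard Bergery, \emph{Sur certaines fibrations d'espaces homog\`enes riemanniens}, Compositio Math. \textbf{30} (1975), 43--61.

\bibitem{Berger} M. Berger, \emph{Trois remarques sur les vari\'et\'es riemanniennes \`a courbure positive}, C. R. Acad. Sci. Paris S\'er. A--B \textbf{263} (1966), A76--A78.

\bibitem{Cheeger} J. Cheeger, \emph{Some examples of manifolds of nonnegative curvature}, J. Differential Geom. \textbf{8} (1973), 623--628.

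\bibitem{Esch} J.-H. Eschenburg, \emph{Freie isometrische Aktionen auf kompakten Lie-Gruppen mit positiv gekr\"ummten Orbitr\"aumen}, Schriftenreihe Math. Inst. Univ. M\"unster (2) \textbf{32}, 1984.

\bibitem{Geroch} R. Geroch, \emph{Group-quotients with positive sectional curvatures}, Proc. Amer. Math. Soc. \textbf{66} (1977), 321--326.

\bibitem{GFL} S. Guo, E. X. Fang and J. Lu, \emph{A metric with positive sectional curvature on $S^3\times S^3$}, arXiv:2609.11980.

\bibitem{HT} J. Huizenga and K. Tapp, \emph{Invariant metrics with nonnegative curvature on $SO(4)$ and other Lie groups}, Michigan Math. J. \textbf{55} (2007), 609--630.

\bibitem{Jiang} X. Jiang, \emph{Positive sectional curvature on $S^2\times S^3$ with full isometry group $Sp(1)$}, arXiv:2612.24891.

\bibitem{Ouyang} Z. Ouyang, \emph{A positively curved metric on the Gromoll--Meyer sphere}, arXiv:2609.11484.

\bibitem{put} T. P\"uttmann, \emph{Optimal pinching constants of odd dimensional homogeneous spaces}, Invent. Math. \textbf{138} (1999), 631--684.

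\bibitem{Singhof} W. Singhof, \emph{On the topology of double coset manifolds}, Math. Ann. \textbf{297} (1993), 133--146.

\bibitem{QT} K. Tapp, \emph{Quasi-positive curvature on homogeneous bundles}, J. Differential Geom. \textbf{65} (2003), 273--287.

\bibitem{Tapp} K. Tapp, \emph{Obstruction to positive curvature on homogeneous bundles}, arXiv:math/0508394.

\bibitem{Wallach} N. Wallach, \emph{Compact homogeneous Riemannian manifolds with strictly positive curvature}, Ann. of Math. \textbf{96} (1972), 277--295.

\bibitem{Wilking} B. Wilking, \emph{Manifolds with positive sectional curvature almost everywhere}, Invent. Math. \textbf{148} (2002), 117--141.

\bibitem{WZ} B. Wilking and W. Ziller, \emph{Revisiting homogeneous spaces with positive curvature}, J. Reine Angew. Math. \textbf{738} (2018), 313--328.

\bibitem{XZ} M. Xu and W. Ziller, \emph{Reversible homogeneous Finsler metrics with positive flag curvature}, Forum Math. \textbf{29} (2017), 1213--1226.

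\bibitem{Ziller} W. Ziller, \emph{On Eschenburg's Habilitation on biquotients}, notes by M. Kerin, arXiv:0909.0167.

\end{thebibliography}

\end{document}
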